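\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho
\let\theta=\vartheta
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Balog--Szemer\'edi--Gowers theorem below exponent three]
{The Theorem of Balog, Szemer\'edi, and Gowers with an exponent below three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for an absolute constant $c>0$, any additive set $A$ with
$E(A)\ge |A|^3/K$ contains a set $A'$ satisfying $|A'|\ge (1-\eps)K^{-1/2}|A|$ and
$|A'-A'|\le O_\eps(K^{3-c}|A'|)$. Reiher and Schoen had asked for the exponent $3$,
and the smallest exponent known so far was $100/27+o(1)$. We also prove that the
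optimal exponent in the version of the theorem for dense graphs is $2$.
\end{abstract}

\maketitle

\section{Introduction}

By an {\it additive set} we mean a finite set $A\ne\varnothing$ in an abelian group.
Let $r_{A-A}(d)$ count the pairs $(a,b)\in A^2$ with $a-b=d$. The {\it energy} of $A$ is
\[
	E(A)=\sum_{d\in A-A}r_{A-A}(d)^2\,.
\]
A small difference set forces the energy to be large. Balog and Szemer\'edi~\cite{BS}
discovered that the converse holds after passing to a large subset, and Gowers~\cite{G}
gave a proof with polynomial bounds. These were sharpened by Balog~\cite{B} and
Schoen~\cite{S}, among others. Two incomparable versions are currently the strongest
ones. The first is due to Reiher and Schoen~\cite{RS}, who also showed that its
factor $K^{-1/2}$ cannot be improved.

\begin{thm}\label{t:RS}
If $K\ge 1$, $\eps\in(0,1/2)$, and $E(A)\ge |A|^3/K$, then some $A'\subseteq A$ satisfies
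$|A'|\ge (1-\eps)K^{-1/2}|A|$ and $|A'-A'|\le 2^{33}\eps^{-9}K^4|A'|$. \qed
\end{thm}

The second version, due to Bloom~\cite[Theorem~8]{Bl}, lowers the exponent from $4$ to
$100/27+\eps\approx 3.70$, but only guarantees $|A'|\ge\Omega_\eps(K^{-100/81-\eps}|A|)$.
Reiher and Schoen obtained the exponent $3$ in one of the two cases of their proof and
asked whether it can be reached in general. We show that it can, and that it is not
optimal, even if one insists on the largest possible size of $A'$.

\begin{thm}\label{t:main}
Let $c=2^{-50}$. For all $K\ge 1$ and $\eps\in(0,1/2)$, every additive set $A$ with
$E(A)\ge |A|^3/K$ contains a set $A'$ such that
\[
	|A'|\ge (1-\eps)K^{-1/2}|A|
	\quad\text{ and }\quad
	|A'-A'|\le O_\eps(K^{3-c}|A'|)\,.
\]
\end{thm}

One ingredient of the proof concerns the graph version of the theorem. For $G\subseteq A^2$
put $A-_GA=\{a-b\colon (a,b)\in G\}$, and suppose that $|G|\ge\delta|A|^2$ and
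$|A-_GA|\le K|A|$ for some fixed $\delta>0$. Counting paths of length four, as
in~\cite{G,RS}, gives a large set $A'$ with $|A'-A'|\le O_\delta(K^4|A|)$. Counting paths of
length three, Sudakov, Szemer\'edi, and Vu~\cite{SSV} obtain two large sets with
$|A'-B'|\le O_\delta(K^3|A|)$. If $\delta$ is close to $1$, then paths of length two
suffice and the exponent drops to $2$ (see e.g.~\cite[Lemma~3.4]{J}). It turns out that
one can get arbitrarily close to $2$ for every $\delta$.

\begin{thm}\label{t:dense}
Let $q\ge 4$ be an integer, $\delta\in(0,1]$, and $K\ge 1$. If $A$ is an additive set and
$G\subseteq A^2$ satisfies $|G|\ge\delta|A|^2$ and $|A-_GA|\le K|A|$, then there is a set
$A'\subseteq A$ with
\[
	|A'|\ge\Omega_q(\delta^{q^2}|A|)
	\quad\text{ and }\quad
	|A'-A'|\le O_q(\delta^{-4q^2}K^{2+10/q}|A'|)\,.
\]
\end{thm}

The number $2$ is optimal here already for $\delta=1/2$, as lattice points in Euclidean
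balls show (see the end of Section~\ref{s:dense}). The same sets show that the exponent in
Theorem~\ref{t:main} cannot be smaller than $c_0=\log(4)/\log(27/16)\approx 2.649$;
see~\cite{Shao} and the discussion in~\cite{Bl}, where this observation is attributed to
Mazur. We have not been able to decide whether $c_0$ is the truth, and we have made no
effort to optimise $c$.

\section{Preliminaries}

From now on $A$ is an additive set and $n=|A|$. A {\it graph} on $A$ is a symmetric subset
of $A^2$, and its {\it edges} are ordered pairs. For $B\subseteq A$ and a positive
integer $q$ we write $\rho_B(d)=r_{B-B}(d)/n$ and
\begin{equation}\label{e:M}
	M_q(B)=\frac1{n^2}\sum_{a,b\in B}\rho_B(a-b)^q=\frac1n\sum_d\rho_B(d)^{q+1}\,.
\end{equation}
Thus $M_1(B)=E(B)/n^3$, and Jensen's inequality gives $M_1(B)^q\le M_q(B)\le 1$.
Powers of functions are always pointwise, and $(f*g)(s)=\sum_t f(s-t)g(t)$.
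To bound difference sets we use that, for a finitely supported function $f\ge 0$ and
$\lambda>0$,
\begin{equation}\label{e:count}
	\text{if $f(a-a')\ge\lambda$ for all $a,a'\in A'$, then }
	|A'-A'|\le\|f\|_1/\lambda\,.
\end{equation}

We need three lemmata. The first is a standard instance of dependent random choice
(see~\cite{FS}). For a relation $\Gamma$ we set $\Gamma(a)=\{v\colon (a,v)\in\Gamma\}$.

\begin{lem}\label{l:drc}
Let $q\ge 4$ be an integer, $L\ge 1$, and $\gamma>0$. Suppose that $Z\subseteq A$, that $V$
is a finite nonempty set, and that $\Gamma\subseteq Z\times V$ satisfies
$|\Gamma|\ge\gamma n|V|$. Then there is a set $U\subseteq Z$ with $|U|\ge\gamma^{q^2}n/2$
such that all but at most $2^{-5}L^{-2q}|U|^2$ pairs $(a,y)\in U^2$ satisfy
\[
	|\Gamma(a)\cap\Gamma(y)|\ge\tfrac12\gamma^2L^{-2/q}|V|\,.
\]
\end{lem}

\begin{proof}
Put $k=q^2$, choose $v_1,\dots,v_k\in V$ independently and uniformly at random, and let
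$U=\{a\in Z\colon v_1,\dots,v_k\in\Gamma(a)\}$. By convexity, $\EE|U|\ge\gamma^kn$. The number
$X$ of pairs in $U^2$ violating the displayed inequality has expectation at most
$2^{-k}\gamma^{2k}L^{-2q}n^2$. Hence
\[
	\EE\bigl(|U|^2-2^5L^{2q}X\bigr)\ge(1-2^{5-k})\gamma^{2k}n^2\ge\gamma^{2k}n^2/4\,,
\]
and any outcome attaining at least the expectation is as desired.
\end{proof}

Given $Z\subseteq B\subseteq A$, we call the pair $(Z,B)$ {\it $(q,L)$-robust} if
$M_q(B)\ge L^{-q}$ and
\begin{equation}\label{e:robust}
	\sum_{a,y\in U}\rho_B(a-y)^q\ge L^{-2/q}M_q(B)|U|^2
	\quad\text{ for every } U\subseteq Z\,.
\end{equation}
This notion is related to Shkredov's connected sets~\cite{Sh2}. The use of higher moments
and of positive semidefiniteness in this context goes back to Schoen and
Shkredov~\cite{SS,Sh1}.

\begin{lem}\label{l:robust}
Let $q\ge 4$ be an integer and $\delta>0$. If a graph $G$ on $A$ satisfies
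$|G|\ge\delta n^2$ and $|A-_GA|\le L\delta^2n/4$, then $L\ge 4$ and there is a
$(q,L)$-robust pair $(Z,B)$ with $|G\cap(Z\times B)|\ge\delta n^2/(8q^2)$.
\end{lem}

\begin{proof}
The bound $L\ge 4$ follows from $|A-_GA|\ge |G|/n\ge\delta^2n$. Starting with $B_0=A$, define
\[
	Z_i=\Bigl\{a\in B_i\colon\sum_{b\in B_i}\rho_{B_i}(a-b)^q\ge L^{-1/q}M_q(B_i)n\Bigr\}
	\quad\text{ and }\quad B_{i+1}=B_i\setminus Z_i\,.
\]
Since $\rho_{B_{i+1}}\le\rho_{B_i}$, we have $M_q(B_{i+1})\le L^{-1/q}M_q(B_i)$, and therefore
$M_q(B_i)\le L^{-i/q}$. As long as $|G\cap B_i^2|\ge\delta n^2/2$, the Cauchy--Schwarz
inequality gives
\[
	E(B_i)\ge\frac{(\delta n^2/2)^2}{|A-_GA|}\ge\frac{n^3}{L}\,,
\]
whence $M_q(B_i)\ge L^{-q}$ and $i\le q^2$. So the least $j$ with
$|G\cap B_j^2|<\delta n^2/2$ is at most $q^2+1$. As $G$ is symmetric, passing from $B_i$ to
$B_{i+1}$ destroys at most $2|G\cap(Z_i\times B_i)|$ edges. Consequently, for some $i<j$ the
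pair $(Z,B)=(Z_i,B_i)$ satisfies
$|G\cap(Z\times B)|\ge\delta n^2/(4j)\ge\delta n^2/(8q^2)$ and $M_q(B)\ge L^{-q}$.

It remains to check~\eqref{e:robust}. The identity
\[
	r_{B-B}(a-y)^q=\sum_{t_1,\dots,t_q}\ \prod_{h=1}^q 1_B(a+t_h)1_B(y+t_h)
\]
shows that the form $\langle f,g\rangle=\sum_{a,y}f(a)g(y)\rho_B(a-y)^q$ is positive
semidefinite. We have $\langle 1_B,1_B\rangle=M_q(B)n^2$, and
$\langle 1_U,1_B\rangle\ge L^{-1/q}M_q(B)n|U|$ for every $U\subseteq Z$.
Now~\eqref{e:robust} follows from
$\langle 1_U,1_B\rangle^2\le\langle 1_U,1_U\rangle\langle 1_B,1_B\rangle$.
\end{proof}

The next lemma is the heart of the matter. If all pairs in $U^2$ are joined by many paths of
length two with differences in two small sets, then $U-U$ is small. We show that a few
exceptional pairs do little harm. They are bypassed by a third step, which is cheap when
$M_q(B)$ is large. When $M_q(B)$ is small, the translates of $B$ overlap little, and this makes
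the first two steps cheaper. The two effects cancel. The comparison of translates is in the
spirit of Katz and Koester~\cite{KK}.

\begin{lem}\label{l:key}
Let $q\ge 4$ be an integer, $L\ge 1$, and $\mu,\eta\in(0,1]$. Let $(Z,B)$ be $(q,L)$-robust,
let $U\subseteq Z$ have size $|U|\ge\mu n$, and let $P$, $Q$ be finite subsets of the ambient
group. Call $(a,y)\in U^2$ good if there are at least $\eta n$ elements $b\in B$ with
$a-b\in P$ and $b-y\in Q$. If at most $2^{-5}L^{-2q}|U|^2$ pairs in $U^2$ fail to be good, then
some $A'\subseteq U$ with $|A'|\ge|U|/4$ satisfies
\[
	|A'-A'|\le 2^7\mu^{-3}\bigl(L^{2/q}R\bigr)^{1+1/q}|A'|\,,
	\quad\text{ where }\quad R=\frac{|P||Q|}{(\eta n)^2}\,.
\]
\end{lem}

\begin{proof}
Write $m=M_q(B)$, $\alpha=L^{-2/q}$, and $F=1_P*1_Q$. Let $W$ be the set of differences $a-y$
of good pairs. We have $F\ge\eta n$ on $W$, so $|W|\le|P||Q|/(\eta n)\le Rn$. For $w\in W$ and
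$a\in U$ set
\[
	\phi(w)=\Bigl(\frac{\eta^2n}{F(w)}\Bigr)^q
	\quad\text{ and }\quad
	g(a)=\sum_{y\colon (a,y)\text{ good}}\phi(a-y)\,.
\]
We shall remove three sets from $U$, each of size at most $|U|/4$. The first is
\[
	U_1=\{a\in U\colon g(a)>g_0\}\,,\quad\text{ where }\quad g_0=16|W|mn^2/|U|^2\,.
\]
To estimate its size, fix $w\in W$ and put
\[
	Y_w=\{a\in U_1\colon (a,a-w)\text{ is a good pair}\}
	\quad\text{ and }\quad
	\sigma_w=\sum_{a\in Y_w}\frac1{g(a)}\,.
\]
The set $S=P\cap(w-Q)$ has $F(w)$ elements. For $a\in Y_w$ its subset
$S_a=\{p\in S\colon a-p\in B\}$ has at least $\eta n$ elements. Moreover,
$|S_a\cap S_{a'}|\le n\rho_B(a-a')$, because each $p$ in this intersection yields a
representation $a-a'=(a-p)-(a'-p)$. Applying the Cauchy--Schwarz inequality to the function
$\sum_{a\in Y_w}g(a)^{-1}1_{S_a^q}$ on the Cartesian power $S^q$, we obtain
\[
	(\eta n)^{2q}\sigma_w^2\le F(w)^q\sum_{a,a'\in Y_w}\frac{n^q\rho_B(a-a')^q}{g(a)g(a')}\,,
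\]
that is,
\[
	\bigl(\phi(w)\sigma_w\bigr)^2\le\phi(w)\sum_{a,a'\in Y_w}\frac{\rho_B(a-a')^q}{g(a)g(a')}\,.
\]
Every $a\in U_1$ satisfies $\sum_{w\colon a\in Y_w}\phi(w)=g(a)$. In particular,
$\sum_w\phi(w)\sigma_w=|U_1|$, and summation over $w$ gives
\[
	\frac{|U_1|^2}{|W|}\le\sum_{w\in W}\bigl(\phi(w)\sigma_w\bigr)^2
	\le\sum_{a,a'\in U_1}\frac{\rho_B(a-a')^q}{g(a')}\le\frac{mn^2}{g_0}\,.
\]
This proves $|U_1|\le|U|/4$.

Next, let $U_2$ consist of all $a'\in U$ with $\sum_{y\in U}\rho_B(y-a')^q<\alpha m|U|/4$.
By~\eqref{e:robust} we have $\alpha m|U_2|^2\le\alpha m|U_2||U|/4$, so $|U_2|\le|U|/4$.
Finally, let $U_3$ consist of all $a\in U$ for which more than $\alpha m|U|/8$ pairs
$(a,y)\in U^2$ fail to be good. Since $L^{-2q}\le\alpha m$, we have $|U_3|\le|U|/4$ as well.

Now set $A'=U\setminus(U_1\cup U_2\cup U_3)$, consider any $a,a'\in A'$, and let $Y$ be the set
of all $y$ such that $(a,y)$ is good. Using $a'\notin U_2$, $a\notin U_3$, $\rho_B\le 1$, and then
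H\"older's inequality, we find
\[
	\frac{\alpha m|U|}8\le\sum_{y\in Y}\rho_B(y-a')^q
	\le\Bigl(\sum_{y\in Y}F(a-y)\rho_B(y-a')^{q+1}\Bigr)^{\frac q{q+1}}
	\Bigl(\sum_{y\in Y}F(a-y)^{-q}\Bigr)^{\frac1{q+1}}\,.
\]
As $a\notin U_1$, the last sum is at most $g_0/(\eta^2n)^q$. Therefore
\[
	(F*\rho_B^{q+1})(a-a')
	\ge\eta^2n\cdot\frac{\alpha m|U|}8\Bigl(\frac{\alpha m|U|}{8g_0}\Bigr)^{1/q}
	\ge\eta^2n\cdot\frac{\alpha m|U|}8\Bigl(\frac{\alpha\mu^3}{2^7R}\Bigr)^{1/q}\,.
\]
On the other hand, \eqref{e:M} yields $\|F*\rho_B^{q+1}\|_1=|P||Q|mn=R\eta^2mn^3$. So $m$ cancels
in~\eqref{e:count}, and we get
\[
	|A'-A'|\le\frac{8Rn^2}{\alpha|U|}\Bigl(\frac{2^7R}{\alpha\mu^3}\Bigr)^{1/q}\,.
\]
The lemma follows, since $n^2/|U|\le 4\mu^{-2}|A'|$ and $q\ge 4$.
\end{proof}

\section{The proof of Theorem~\ref{t:dense}}\label{s:dense}

Adding the reverses of all pairs to $G$, we may suppose that $G$ is a graph and that the
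symmetric set $P=A-_GA$ has size at most $2Kn$. Lemma~\ref{l:robust} with $L=8K/\delta^2$
provides a $(q,L)$-robust pair $(Z,B)$ such that $\Gamma=G\cap(Z\times B)$ has at least
$\gamma n^2$ elements, where $\gamma=\delta/(8q^2)$. Let $U$ be the set obtained from
Lemma~\ref{l:drc} with $V=A$. Every $b\in\Gamma(a)\cap\Gamma(y)$ lies in $B$ and satisfies
$a-b,\,b-y\in P$. Thus Lemma~\ref{l:key} applies with
\[
	Q=P\,,\qquad\mu=\gamma^{q^2}/2\,,\qquad\eta=\gamma^2L^{-2/q}/2\,.
\]
As $|P|\le L\delta^2n/4$, we have $R=O_q(L^{2+4/q})$. We obtain a set $A'$ of size at least
$\mu n/4$ with
\[
	\frac{|A'-A'|}{|A'|}\le O_q\bigl(\delta^{-3q^2}L^{(2+6/q)(1+1/q)}\bigr)
	\le O_q\bigl(\delta^{-3q^2}L^{2+10/q}\bigr)
	\le O_q\bigl(\delta^{-4q^2}K^{2+10/q}\bigr)\,,
\]
and Theorem~\ref{t:dense} is proved. \qed

\medskip

To see that the exponent $2$ is optimal, fix a large dimension $d$, let $N\to\infty$, and take
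\[
	A=\{x\in\ZZ^d\colon\|x\|_2\le N\}
	\quad\text{ and }\quad
	G=\{(a,b)\in A^2\colon a\cdot b\ge 0\}\,.
\]
Then $|G|\ge|A|^2/2$, and the vectors in $A-_GA$ have length at most $\sqrt2N$. So we can take
$K=2^{d/2}+o(1)$. Given $A'\subseteq A$, translate $A'$ and $-A'$ into $\{0,\dots,2N\}^d$ and
compress them along the coordinate axes to down-sets $X$ and $Y$. This preserves their sizes
and does not enlarge their sumset (see~\cite{GT}). The Brunn--Minkowski inequality for
$X+[0,1]^d$ and $Y+[0,1]^d$ gives $|X+Y+\{0,1\}^d|\ge 2^d|A'|$. As $X+Y$ is a down-set, all
points of $X+Y+\{0,1\}^d$ without a zero coordinate belong to $X+Y+(1,\dots,1)$. Hence
$|A'-A'|\ge 2^d|A'|-O_d(N^{d-1})$, which is $(K^2-o(1))|A'|$ whenever $|A'|\ge\Omega_d(|A|)$.

\section{The proof of Theorem~\ref{t:main}}

Decreasing $K$ only strengthens the conclusion, so we may assume $E(A)=n^3/K$. In view of
Theorem~\ref{t:RS} we may also assume that $K$ is sufficiently large in terms of $\eps$. Our task
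is then to find a {\it suitable} set, by which we mean a set $A'\subseteq A$ with
\[
	|A'|\ge(1-\eps)K^{-1/2}n\quad\text{ and }\quad|A'-A'|\le K^{3-c}|A'|\,.
\]
We write $X\lesssim Y$ if $X\le O_\eps((\log K)^CY)$ for an absolute constant $C$.
The function $\rho=\rho_A$ satisfies
\[
	\sum_d\rho(d)=n\,,\qquad\sum_d\rho(d)^2=\frac nK\,,\qquad
	\sum_{a,b\in A}\rho(a-b)=\frac{n^2}K\,.
\]
For $\theta>0$ we define
\[
	P_\theta=\{d\colon\rho(d)\ge\theta\}\,,\qquad
	G_\theta=\{(a,b)\in A^2\colon a-b\in P_\theta\}\,,\qquad
	\delta(\theta)=|G_\theta|/n^2\,,
\]
and observe that $|P_\theta|\le\delta(\theta)n/\theta$. Put $\kappa=2^{-12}$ and
$\theta_\star=1/(K\log K)$.

If $\delta(\theta_\star)\ge K^{-\kappa}$, we apply Theorem~\ref{t:dense} to $G_{\theta_\star}$,
with $q=20$ and with $K\log K$ in place of $K$. The resulting set satisfies
$|A'|\gtrsim K^{-400\kappa}n$ and $|A'-A'|\lesssim K^{5/2+1600\kappa}|A'|$. It is suitable,
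because $1600\kappa<2/5$. Henceforth we can therefore assume
\begin{equation}\label{e:sparse}
	\delta(\theta_\star)<K^{-\kappa}\,.
\end{equation}

Following~\cite{RS}, we next dispose of the very popular differences. The argument is that
of~\cite[Lemma~3.1]{RS}, except that~\eqref{e:sparse} allows a higher threshold.

\begin{lem}\label{l:P}
If the differences $d$ with $\rho(d)\ge K^{-1/2}$ contribute at least $\eps n/(4K)$ to
$\sum_d\rho(d)^2$, then there is a suitable set.
\end{lem}

\begin{proof}
Let $\Xi=\{(a,y)\in A^2\colon\rho(a-y)\le K^{\kappa/2-1}\}$ and $A_d=A\cap(A+d)$, so that
$|A_d|=n\rho(d)$. A pair $(a,y)$ lies in $A_d^2$ for exactly $n\rho(a-y)$ values of $d$.
Hence~\eqref{e:sparse} implies
\[
	\sum_d|A_d^2\cap\Xi|=n\sum_{(a,y)\in\Xi}\rho(a-y)
	\le n^3\bigl(\theta_\star+K^{-\kappa}K^{\kappa/2-1}\bigr)\le\frac{\eps^2n^3}{16K}\,.
\]
Comparing this with the hypothesis, we find some $d$ with $|A_d|\ge K^{-1/2}n$ and
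$|A_d^2\cap\Xi|\le\eps|A_d|^2/4$. Let $A'$ be the set of all $a\in A_d$ such that
$(a,y)\in\Xi$ holds for at most $|A_d|/4$ elements $y\in A_d$. Then $|A'|\ge(1-\eps)|A_d|$, and
$(\rho*\rho)(a-a')\ge\frac12K^{\kappa-2}|A_d|$ for all $a,a'\in A'$. By~\eqref{e:count},
\[
	|A'-A'|\le 2K^{2-\kappa}n^2/|A_d|\le 2K^{3-\kappa}|A_d|\le 4K^{3-\kappa}|A'|\,.\qedhere
\]
\end{proof}

From now on we suppose that the hypothesis of Lemma~\ref{l:P} fails. This means that the pairs
with $\rho(a-b)<K^{-1/2}$ contribute at least $(1-\eps/4)n^2/K$ to $\sum_{a,b}\rho(a-b)$.

\begin{lem}\label{l:level}
There is some $\theta>0$ such that $\delta=\delta(\theta)$ and $P=P_\theta$ satisfy
\begin{equation}\label{e:level}
	(1-\eps/2)K^{-1/2}\le\delta\le K^{-\kappa}\,,\qquad
	1/\theta\lesssim K\delta\,,\qquad |P|\lesssim K\delta^2n\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta_0$ be the largest value of $\rho$ on $A-A$ with
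$\delta(\theta_0)\ge(1-\eps/2)K^{-1/2}$. The pairs with $\theta_0<\rho(a-b)<K^{-1/2}$ contribute
at most $(1-\eps/2)n^2/K$ to $\sum_{a,b}\rho(a-b)$. So those with $\rho(a-b)\le\theta_0$
contribute at least $\eps n^2/(4K)$, and
\[
	\int_0^{\theta_0}\delta(\theta)\,\mathrm{d}\theta
	=\frac1{n^2}\sum_{a,b\in A}\min\{\rho(a-b),\theta_0\}\ge\frac\eps{4K}\,.
\]
The range $\theta\le\theta_\star$ accounts for at most half of this lower bound. Since
$\int_{\theta_\star}^1\mathrm{d}\theta/\theta\le 2\log K$, some
$\theta\in[\theta_\star,\theta_0]$ satisfies $\theta\delta(\theta)\ge\eps/(16K\log K)$.
Together with~\eqref{e:sparse} and $|P|\le\delta n/\theta$ this gives~\eqref{e:level}.
\end{proof}

Fix such a $\theta$ and put $G=G_\theta$ and $\Delta=K^c$. We say that an edge $(x,b)\in G$ is
{\it light} if
\[
	T(x,b)=\sum_{y\in A}\rho(x-y)\rho(y-b)\le\frac{\Delta n}{K^2}\,.
\]
Since $T$ is symmetric, the light edges form a graph $H$ on $A$. When $H$ is small, a weighted
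count of paths of length three finishes the proof.

\begin{lem}\label{l:heavy}
If $|H|\le\eps\delta n^2/4$, then there is a suitable set.
\end{lem}

\begin{proof}
Let $F=1_P*\rho^2$. For every edge $(x,a)\in G$ define
\[
	g(x,a)=\sum_{y\in A}\frac{\rho(x-y)^2}{F(a-y)}\,.
\]
We have $F(a-y)\ge\sum_{x\in G(a)}\rho(x-y)^2$, so the denominators are positive and
$\sum_{(x,a)\in G}g(x,a)\le n^2$. Thus at most $\eps\delta n^2/4$ edges satisfy
$g(x,a)>4/(\eps\delta)$. By averaging, there is some $x\in A$ for which
\[
	A'=\{a\in A\colon(x,a)\in G\setminus H\text{ and }g(x,a)\le 4/(\eps\delta)\}
\]
has size $|A'|\ge(1-\eps/2)\delta n\ge(1-\eps)K^{-1/2}n$. For all $a,a'\in A'$ the
Cauchy--Schwarz inequality yields
\[
	\frac{\Delta^2n^2}{K^4}\le T(x,a')^2\le g(x,a)\sum_{y\in A}F(a-y)\rho(y-a')^2
	\le\frac4{\eps\delta}(F*\rho^2)(a-a')\,.
\]
As $\|F*\rho^2\|_1=|P|n^2/K^2$, we infer from~\eqref{e:count} and~\eqref{e:level} that
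\[
	|A'-A'|\le\frac{4K^2|P|}{\eps\delta\Delta^2}\lesssim K^{3-2c}\delta n
	\lesssim K^{3-2c}|A'|\,.\qedhere
\]
\end{proof}

In the remaining case the light edges give rise to a rather dense relation between $A$
and $P$, which brings Lemma~\ref{l:key} into play once more.

\begin{lem}\label{l:light}
If $|H|\ge\eps\delta n^2/4$, then there is a suitable set.
\end{lem}

\begin{proof}
Set $q=2^{17}$ and $L=64|P|/(\eps^2\delta^2n)\lesssim K$. Lemma~\ref{l:robust}, applied to $H$ with
$\eps\delta/4$ in place of $\delta$, yields a $(q,L)$-robust pair $(Z,B)$ such that
$h=|H\cap(Z\times B)|\gtrsim\delta n^2$. Put $t=\lceil h/(2n)\rceil$. Since $G$ contains the
diagonal, we have $\delta n\ge 1$, and so $\delta n\lesssim t\lesssim\delta n$.

Let $B'=\{b\in B\colon|H(b)|\ge t\}$. For each $b\in B'$ choose a set $V_b\subseteq P$ with
$|V_b|=t$ and $b+V_b\subseteq A$. For $x\in Z$ and $v\in P$ define
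\[
	N_x=H(x)\cap B'\quad\text{ and }\quad\chi(x,v)=|\{b\in N_x\colon v\in V_b\}|\,.
\]
Then $\sum_{x\in Z}|N_x|\ge h/2$ and $\sum_v\chi(x,v)=t|N_x|$, whence
\[
	\Sigma=\sum_{x\in Z}\sum_{v\in P}\chi(x,v)\gtrsim\delta^2n^3\,.
\]
Any $b,b'\in B'$ satisfy $|V_b\cap V_{b'}|\le n\rho(b-b')$. Moreover,
$T(x,b)\ge\theta\sum_{b'\in N_x}\rho(b'-b)$. As the edges in $H$ are light, \eqref{e:level} gives
\begin{equation}\label{e:second}
	\sum_{v\in P}\chi(x,v)^2\le\frac n\theta\sum_{b\in N_x}T(x,b)
	\le\frac{\Delta n^2}{\theta K^2}|N_x|\lesssim\frac{\Delta n}K\,t|N_x|
\end{equation}
for every $x\in Z$. We use this twice. First, the Cauchy--Schwarz inequality shows
$t|N_x|\lesssim\Delta n|P|/K$, and hence
\begin{equation}\label{e:deg}
	|N_x|\lesssim\Delta\delta n\,.
\end{equation}
Second, consider the relation
\[
	\Gamma=\{(x,v)\in Z\times P\colon\chi(x,v)\ge\chi_0\}\,,
	\quad\text{ where }\quad\chi_0=\frac\Sigma{2n|P|}\gtrsim\frac nK\,.
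\]
Its members contribute at least $\Sigma/2$ to $\Sigma$. By the Cauchy--Schwarz inequality
and~\eqref{e:second} we have $\Sigma^2\lesssim|\Gamma|\Delta n\Sigma/K$, and therefore
\[
	|\Gamma|\gtrsim K\delta^2n^2/\Delta\gtrsim n|P|/\Delta\,.
\]
Now Lemma~\ref{l:drc} with $V=P$ provides a set $U\subseteq Z$ and a number $\xi$ with
\[
	|U|\gtrsim\Delta^{-q^2}n\quad\text{ and }\quad\xi\gtrsim\Delta^{-2}K^{-2/q}
\]
such that $|\Gamma(a)\cap\Gamma(y)|\ge\xi|P|$ holds for all but at most $2^{-5}L^{-2q}|U|^2$ pairs
$(a,y)\in U^2$.

Put $s=\xi|P|\chi_0\gtrsim\xi\delta^2n^2$ and, recalling~\eqref{e:deg},
\[
	\eta=\frac s{2tn}\gtrsim\xi\delta\,,\qquad
	\nu=\frac s{2\max_{x\in Z}|N_x|}\gtrsim\frac{\xi\delta n}\Delta\,.
\]
Let $Q$ be the set of all elements having at least $\nu\chi_0$ representations $a_1-a_2+p$ with
$a_1,a_2\in A$ and $p\in P$. Clearly
\[
	|Q|\le\frac{n^2|P|}{\nu\chi_0}\lesssim\frac{\Delta K|P|}{\xi\delta}\,.
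\]
We claim that every pair $(a,y)\in U^2$ with $|\Gamma(a)\cap\Gamma(y)|\ge\xi|P|$ is good in the
sense of Lemma~\ref{l:key}. Indeed, for such a pair we have
\[
	\sum_{b\in N_a}|V_b\cap\Gamma(y)|=\sum_{v\in\Gamma(y)}\chi(a,v)\ge s\,.
\]
The terms on the left that are smaller than $\nu$ add up to at most $s/2$, and no term
exceeds~$t$. So at least $\eta n$ elements $b\in N_a$ satisfy $|V_b\cap\Gamma(y)|\ge\nu$; in
particular, $\eta\le 1$. Each such $b$ lies in $B$ and satisfies $a-b\in P$. Furthermore, for every
$v\in V_b\cap\Gamma(y)$ there are at least $\chi_0$ elements $b'\in N_y$ with $v\in V_{b'}$. The
resulting representations
\[
	b-y=(b+v)-(b'+v)+(b'-y)
\]
are distinct and show that $b-y\in Q$. This proves the claim.

We can thus apply Lemma~\ref{l:key}. By~\eqref{e:level} its parameter $R$ satisfies
\[
	R=\frac{|P||Q|}{(\eta n)^2}\lesssim\frac{\Delta K|P|^2}{\xi^3\delta^3n^2}
	\lesssim\Delta\xi^{-3}K^3\delta\lesssim\Delta^7K^{3-\kappa+6/q}\,.
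\]
So we obtain a set $A'$ with $|A'|\gtrsim\Delta^{-q^2}n=K^{-2^{-16}}n$ and
\[
	\frac{|A'-A'|}{|A'|}\lesssim\Delta^{3q^2}\bigl(\Delta^7K^{3-\kappa+8/q}\bigr)^{1+1/q}
	\le K^{3-\kappa+12/q+4q^2c}\,.
\]
Since $\kappa=2^{-12}$, $12/q<2^{-13}$, and $4q^2c=2^{-14}$, the last exponent is less than
$3-2^{-14}$. Hence $A'$ is suitable.
\end{proof}

One of Lemmata~\ref{l:heavy} and~\ref{l:light} always applies, so the proof of
Theorem~\ref{t:main} is complete.

\end{document}
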